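\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hsl}{\widehat{\mathfrak{sl}_2}}
\newcommand{\tsl}{\widetilde{\mathfrak{sl}_2}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\hb}{\widehat{\mathfrak b}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\no}[1]{{:}#1{:}}
\newcommand{\pd}[1]{\frac{\partial}{\partial #1}}

\begin{document}

\title[Whittaker modules for $A_1^{(1)}$]{Non-degenerate Whittaker modules for the affine Lie algebra $A_1^{(1)}$: a short proof}
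\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Adamovi\'c, L\"u and Zhao which constructs and classifies the simple non-degenerate Whittaker modules for $\hsl$ and $\tsl=\hsl+\C d$. We filter the universal Whittaker module so that the positive part of $\hsl$ and the positive Sugawara operators act on the associated graded polynomial ring as derivations with constant coefficients. Simplicity at noncritical level then comes down to a $2\times2$ determinant. The same filtration settles the critical level.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The theory of Whittaker modules goes back to Kostant \cite{Ko}. For a complex semisimple Lie algebra, he proved that a universal non-degenerate Whittaker module becomes simple once a central character is fixed. The degenerate case was taken up by McDowell \cite{Mc}, and the Virasoro algebra by Ondrus and Wiesner \cite{OW}.

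For the affine Lie algebra $A_1^{(1)}$ the problem was solved by Adamovi\'c, L\"u and Zhao \cite{ALZ}. Their classification in the non-degenerate case has since been extended to type $A_N^{(1)}$ in \cite{CGLW}, to types $B_N^{(1)}$, $C_N^{(1)}$, $D_N^{(1)}$ in \cite{GL1}, and to type $G_2^{(1)}$ in \cite{GL2}. Realizations of degenerate Whittaker modules appear in \cite{A}, and a related family of induced $\hsl$--modules is studied in \cite{FGXZ}.

The purpose of this paper is to simplify the proof of the main theorem of \cite{ALZ}, which we now recall. We write $V_{\hsl}(\lambda,\mu,\kappa)$ for the universal Whittaker module of level $\kappa$. Its generator $w$ satisfies $e(0)w=\lambda w$ and $f(1)w=\mu w$. The Sugawara operators are denoted by $T(n)$, and $L(0)=T(0)/(\kappa+2)$ when $\kappa\ne-2$. The definitions are in Section \ref{sec-prelim}.

\begin{theorem}[{\cite[Theorem 1.1]{ALZ}}]\label{main}
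Let $\lambda\in\C^*$ and $\mu,\kappa\in\C$.
\begin{itemize}
\item[(i)] If $\mu\ne0$ and $\kappa\ne-2$, then the $\hsl$--module $V_{\hsl}(\lambda,\mu,\kappa)$ is simple.
\item[(i')] If $\mu\ne0$, $\kappa\ne-2$ and $a\in\C$, then $d=-L(0)+a$ makes $V_{\hsl}(\lambda,\mu,\kappa)$ a simple $\tsl$--module.
\item[(ii)] For any $c(z)=\sum_{n\le0}c_nz^{-n-2}\in\C((z))$, the $\hsl$--module
$$V_{\hsl}(\lambda,\mu,-2,c(z))=V_{\hsl}(\lambda,\mu,-2)/\langle (T(n)-c_n)w \mid n\le0\rangle$$
is simple.
\item[(ii')] If $\mu\ne0$, then $\Ind_{\hsl}^{\tsl}V_{\hsl}(\lambda,\mu,-2,c(z))$ is a simple Whittaker $\tsl$--module.
\end{itemize}
Every simple non-degenerate Whittaker module for $\hsl$ is isomorphic to a module in {\rm(i)} or {\rm(ii)}, and every such module for $\tsl$ to one in {\rm(i')} or {\rm(ii')}.
\end{theorem}

The hard part is (i). In \cite[Sections 5 and 6]{ALZ} the PBW basis is first replaced by one in which Virasoro modes take the place of the $f(-n)$. This identifies the module with a universal Whittaker module for an auxiliary Lie algebra $\hb\rtimes{\rm Vir}$. The Whittaker vectors of the latter are then found by a case analysis of leading monomials. The two steps use different total orders, and a local nilpotence lemma completes the proof. Bases adapted to Sugawara operators are also the tool of \cite{CGLW,GL1}.

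Our proof of (i) needs none of these steps. We keep the PBW basis and give an element of principal degree $-j$ the weight $2j+1$. The associated graded module is the polynomial ring in
$$H_n=h(-n),\qquad E_n=e(-n-1),\qquad F_n=f(-n)\qquad(n\ge0).$$
One short induction (Lemma \ref{key}) shows that $e(n)$, $h(n+1)$ and $T(n+1)$, with their eigenvalues on $w$ subtracted, act on this ring as derivations with constant coefficients. When $\lambda\mu(\kappa+2)\ne0$, these derivations span all the partial derivatives, and (i) follows at once. At the critical level the derivations coming from $T(n+1)$ vanish, so nothing differentiates the variable $\lambda F_n+\mu E_n$. But this variable is the symbol of the central operator $T(-n)$, so it disappears in the quotient, and (ii) follows.

Several ingredients are not new. From \cite{ALZ} we take the choice of the three families of operators, the idea of comparing monomials by a shifted degree and by length, and the restriction to $\hb$ at the critical level. The short passage from $\hsl$ to $\tsl$ in Section \ref{sec-tilde} is also theirs, and is included for completeness. Our filtration is a variant of the Kazhdan filtration of \cite{Ko,GG}. The pairing $(x,y)\mapsto\eta([x,y])$ given by a Whittaker function $\eta$ governs simplicity in \cite{CGLZZ} too, and a $2\times 2$ matrix of leading terms is used for $\mathcal W^k(\mathfrak{sl}_3)$ in \cite[Section 5]{AY}. Our contribution is to treat the Sugawara operators as derivations of the original PBW variables, on the same footing as the positive part of $\hsl$.

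We use without proof only the PBW theorem and the Sugawara relation \eqref{sug}.

\section{Preliminaries}\label{sec-prelim}

\subsection{The Lie algebras $\hsl$ and $\tsl$}
Let $e,f,h$ be the standard basis of $\mathfrak{sl}_2$, and normalize the invariant form by $(e,f)=1$, $(h,h)=2$. The Lie algebra $\hg=\hsl$ has as a basis a central element $c$ and the elements $x(n)$ for $x\in\{e,f,h\}$, $n\in\Z$. Its bracket is
$$[x(m),y(n)]=[x,y](m+n)+m(x,y)\delta_{m+n,0}\,c.$$
We obtain $\tsl$ by adjoining $d$ with $[d,x(n)]=nx(n)$ and $[d,c]=0$. Let $\hb$ be the subalgebra spanned by $c$ and all $e(n)$, $h(n)$.

The principal gradation $\hg=\bigoplus_{j\in\Z}\hg_j$ is defined by
$$\deg e(n)=2n+1,\qquad \deg h(n)=2n,\qquad \deg f(n)=2n-1,\qquad\deg c=0.$$
The subalgebra $\hg_+=\bigoplus_{j>0}\hg_j$ is generated by $\hg_1=\C e(0)+\C f(1)$.

\subsection{Sugawara operators}
A module is \emph{restricted} if each vector is killed by $x(m)$ for all large $m$, and it has \emph{level} $\kappa$ if $c$ acts as $\kappa$. On a restricted module set
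$$T(n)=\frac12\sum_{i+j=n}\Big(\no{e(i)f(j)}+\no{f(i)e(j)}+\frac12\no{h(i)h(j)}\Big),$$
where $\no{x(i)y(j)}$ means $x(i)y(j)$ if $i\le j$ and $y(j)x(i)$ if $i>j$. The sum is finite on each vector. Hence $T(n)$ preserves submodules and commutes with homomorphisms, and $[d,T(n)]=nT(n)$ on restricted $\tsl$--modules. At level $\kappa$ we have
\begin{equation}\label{sug}
[T(n),x(m)]=-(\kappa+2)\,m\,x(m+n)\qquad(x\in\mathfrak{sl}_2,\ m,n\in\Z);
\end{equation}
see \cite[\S12.8]{K}. So at the critical level $\kappa=-2$ the $T(n)$ are $\hg$--endomorphisms, and therefore they commute with one another.

\subsection{Whittaker modules}
For $\lambda,\mu\in\C$, let $\eta$ be the character of $\hg_+$ with $\eta(e(0))=\lambda$, $\eta(f(1))=\mu$ and $\eta(\hg_j)=0$ for $j\ge2$. A \emph{Whittaker module of type} $(\lambda,\mu)$, for $\hsl$ or $\tsl$, is a module generated by a \emph{Whittaker vector}, that is, by a vector $v\neq0$ with $xv=\eta(x)v$ for all $x\in\hg_+$. It is \emph{non-degenerate} if $\lambda\mu\ne0$. Commuting $x(m)$ to the right shows that Whittaker modules are restricted. The universal one of level $\kappa$ is
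$$V_{\hsl}(\lambda,\mu,\kappa)=U(\hg)\otimes_{U(\hg_++\C c)}\C w,$$
where $\hg_+$ acts on $w$ by $\eta$ and $c$ acts by $\kappa$.

We shall need Dixmier's form of Schur's lemma: \emph{every endomorphism of a simple module of at most countable dimension over $\C$ is a scalar.} Indeed, the endomorphisms form a division algebra of at most countable dimension. A non-scalar element $\phi$ would be transcendental over $\C$, and the uncountably many elements $(\phi-s)^{-1}$, $s\in\C$, would be linearly independent.

\section{A filtration of the universal Whittaker module}\label{sec-filt}

In this section $\lambda,\mu,\kappa$ are arbitrary and $V=V_{\hsl}(\lambda,\mu,\kappa)$.

\subsection{Weights and symbols}
We call $H_n=h(-n)$, $E_n=e(-n-1)$ and $F_n=f(-n)$, for $n\ge0$, the \emph{variables}. They span a subalgebra $\fa$ with $\hg=\fa\oplus\C c\oplus\hg_+$. Give a variable of degree $-j$ the weight $2j+1$, so that
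$$\wt H_n=4n+1,\qquad \wt E_n=\wt F_n=4n+3.$$
For $p\in\Z$, let $V_p$ be the span of the vectors $y_1\cdots y_kw$, where $k\ge0$ and the $y_i$ are variables of total weight at most $p$. Thus $V_{-1}=0$ and $V_0=\C w$.

The bracket of two variables $y,y'$ is a multiple of a variable of weight $\wt y+\wt y'-1$. So reordering a monomial changes it only by terms of lower weight. By the PBW theorem, the ordered monomials of weight at most $p$, applied to $w$, form a basis of $V_p$, and
$$\gr V=\bigoplus_{p\ge0}V_p/V_{p-1}=\C[H_n,E_n,F_n\mid n\ge0].$$
The \emph{symbol} of $v\in V_p\setminus V_{p-1}$ is its image in $V_p/V_{p-1}$. It is a nonzero polynomial, and it is constant only if $v\in\C w$.

\subsection{Lowering operators}

\begin{definition}
A linear operator $D$ on $V$ is a \emph{lowering operator of order} $r\ge1$ if $Dw=0$ and, for each variable $y$, the commutator $[D,y]$ acts as an element of $\hg_{r+\deg y}$.
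\end{definition}

For example, $x-\eta(x)$ is a lowering operator of order $r$ whenever $x\in\hg_r$ and $r\ge1$.

Let $D$ be a lowering operator of order $r$. If $y$ is a variable of weight $2r-1$, then $[D,y]$ acts as an element of $\hg_1$, so $Dyw=a_yw$ for a scalar $a_y$. Put $a_y=0$ for all other variables, and define a derivation of $\gr V$ by
$$\partial_D=\sum_y a_y\pd{y}.$$

\begin{lemma}\label{key}
A lowering operator $D$ of order $r$ maps $V_p$ into $V_{p-2r+1}$ for every $p$, and it induces $\partial_D$ on $\gr V$.
\end{lemma}

\begin{proof}
Let $y_1,\dots,y_k$ be variables of total weight $p$. We prove by induction on $k$, for all $D$ at once, that
\begin{equation}\label{leibniz}
Dy_1\cdots y_kw\equiv\sum_{i=1}^k a_{y_i}\,y_1\cdots y_{i-1}y_{i+1}\cdots y_kw\pmod{V_{p-2r}}.
\end{equation}
This suffices, since each nonzero term on the right has weight $p-2r+1$.

For $k=0$ both sides vanish. For $k\ge1$, put $j=-\deg y_1$ and $u=y_2\cdots y_kw\in V_{p-2j-1}$, and let $[D,y_1]$ act as $x\in\hg_{r-j}$. Then
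$$Dy_1u=y_1Du+xu.$$
By induction, $y_1Du$ is congruent modulo $V_{p-2r}$ to the sum of the terms with $i\ge2$. It remains to show that $xu\equiv a_{y_1}u\pmod{V_{p-2r}}$.

If $j\ge r$, then $a_{y_1}=0$, and $x$ is a combination of $c$ and variables of weight $2(j-r)+1$. Hence $xu\in V_{p-2r}$.

If $j<r$, then $a_{y_1}=\eta(x)$, and $x-\eta(x)$ is a lowering operator of order $r-j$. By induction it maps $u$ into $V_{(p-2j-1)-2(r-j)+1}=V_{p-2r}$.
\end{proof}

\begin{corollary}\label{minimal}
Let $N\ne0$ be a subspace of $V$. Then $N$ contains a nonzero vector whose symbol is killed by $\partial_D$ for every lowering operator $D$ preserving $N$.
\end{corollary}

\begin{proof}
Take $0\ne v\in N\cap V_p$ with $p$ minimal. Then $Dv\in N\cap V_{p-1}=0$, so $\partial_D$ kills the symbol of $v$.
\end{proof}

\subsection{Three families of lowering operators}

\begin{lemma}\label{Tw}
For all $n\ge0$ we have
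\begin{itemize}
\item[(a)] $T(n+1)w=\delta_{n,0}\,\lambda\mu\,w$;
\item[(b)] $T(-n)w\equiv(\lambda F_n+\mu E_n)w\pmod{V_{4n+2}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In each product occurring in $T(n+1)$, the right factor is some $x(j)$ with $j\ge1$. It kills $w$ unless it is $f(1)$. Hence $T(n+1)w=e(n)f(1)w$ for $n=0$, a multiple of $e(1)f(1)w=0$ for $n=1$, and zero for $n\ge2$.

(b) In $T(0)$, rewrite $e(0)f(0)$ as $f(0)e(0)+h(0)$, and note that $h(0)w\in V_1$. Now the left factor of every product in $T(-n)$ is a variable. If the right factor is also a variable, the product has weight $4n+2$. Otherwise the right factor lies in $\hg_+$, and it kills $w$ except in the products $f(-n)e(0)$ and $e(-n-1)f(1)$. Each of these has total coefficient $1$.
\end{proof}

Let $n\ge0$. The operators $e(n)-\delta_{n,0}\lambda$ and $h(n+1)$ are lowering operators of orders $2n+1$ and $2n+2$. By \eqref{sug} and Lemma \ref{Tw}(a), $T(n+1)-\delta_{n,0}\lambda\mu$ is a lowering operator of order $2n+2$. The relevant commutators are
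\begin{gather*}
[e(n),H_n]=-2e(0),\qquad [h(n+1),E_n]=2e(0),\qquad [h(n+1),F_n]=-2f(1),\\
[T(n+1),E_n]=(\kappa+2)(n+1)e(0),\qquad [T(n+1),F_n]=(\kappa+2)nf(1).
\end{gather*}
Applying them to $w$, we read off the three derivations:
\begin{align}
D&=e(n)-\delta_{n,0}\lambda: & \partial_D&=-2\lambda\pd{H_n},\label{de}\\
D&=h(n+1): & \partial_D&=2\lambda\pd{E_n}-2\mu\pd{F_n},\label{dh}\\
D&=T(n+1)-\delta_{n,0}\lambda\mu: & \partial_D&=(\kappa+2)\Big((n+1)\lambda\pd{E_n}+n\mu\pd{F_n}\Big).\label{dT}
\end{align}

\section{Whittaker modules for $\hsl$}\label{sec-hat}

We keep the notation $V=V_{\hsl}(\lambda,\mu,\kappa)$.

\subsection{Noncritical level}

\begin{theorem}\label{noncrit}
If $\lambda\mu(\kappa+2)\ne0$, then $V$ is simple.
\end{theorem}

\begin{proof}
A nonzero submodule $N$ is preserved by all three families of operators. By Corollary \ref{minimal}, it contains a vector $v\ne0$ whose symbol is killed by the derivations \eqref{de}--\eqref{dT} for all $n\ge0$. The coefficients of \eqref{dh} and \eqref{dT} have determinant
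$$(\kappa+2)\begin{vmatrix}2\lambda&-2\mu\\(n+1)\lambda&n\mu\end{vmatrix}=2(2n+1)\lambda\mu(\kappa+2)\ne0.$$
So all partial derivatives of the symbol vanish. Hence $v\in\C w$ and $N=V$.
\end{proof}

\subsection{Critical level}

\begin{theorem}\label{crit}
If $\lambda\ne0$, then $V_{\hsl}(\lambda,\mu,-2,c(z))$ is simple for all $\mu$ and $c(z)$. It is even simple as a $\hb$--module.
\end{theorem}

\begin{proof}
Let $\kappa=-2$ and $B=U(\hb)w\subset V$. By the PBW theorem, the ordered monomials in the $H_n$ and $E_n$, applied to $w$, form a basis of $B$. So symbols of vectors of $B$ involve no $F_n$. Since $\lambda\ne0$, such a symbol is constant if it is killed by \eqref{de} and \eqref{dh} for all $n$. By Corollary \ref{minimal}, every nonzero $\hb$--submodule of $B$ contains $w$. Thus $B$ is a simple $\hb$--module.

For $n\ge0$ put $Z_n=T(-n)-c_{-n}$. These are commuting $\hg$--endomorphisms of $V$, and the submodule generated by the vectors $Z_nw$ is $J=\sum_nZ_nV$. It remains to show that $V=B\oplus J$, for then $V/J\cong B$ as $\hb$--modules.

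Since $Z_ny_1\cdots y_kw=y_1\cdots y_kZ_nw$, Lemma \ref{Tw}(b) shows that $Z_n$ maps $V_p$ into $V_{p+4n+3}$ and induces multiplication by $P_n=\lambda F_n+\mu E_n$ on $\gr V$. Consider the vectors
$$Z_{n_1}\cdots Z_{n_k}b\qquad(k\ge0,\ n_1\ge\dots\ge n_k\ge0),$$
where $b$ runs through the above basis of $B$. Their symbols are the monomials in the $P_n$, $H_n$ and $E_n$. As $\lambda\ne0$, these monomials form a homogeneous basis of $\gr V$, so the vectors form a basis of $V$. Those with $k=0$ span $B$, and those with $k\ge1$ span $J$.
\end{proof}

\subsection{Classification}

\begin{corollary}\label{class-hat}
Let $M$ be a simple Whittaker $\hsl$--module of type $(\lambda,\mu)$ with $\lambda\mu\ne0$. Then $M$ is isomorphic to $V_{\hsl}(\lambda,\mu,\kappa)$ for some $\kappa\ne-2$, or to $V_{\hsl}(\lambda,\mu,-2,c(z))$ for some $c(z)$.
\end{corollary}

\begin{proof}
By Schur's lemma $M$ has a level $\kappa$, so it is a quotient of $V_{\hsl}(\lambda,\mu,\kappa)$. If $\kappa\ne-2$, apply Theorem \ref{noncrit}. If $\kappa=-2$, each $T(n)$ acts on $M$ as a scalar $c_n$. Then $M$ is a quotient of $V_{\hsl}(\lambda,\mu,-2,c(z))$, and Theorem \ref{crit} applies.
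\end{proof}

\section{Whittaker modules for $\tsl$}\label{sec-tilde}

The arguments of this section follow \cite[Sections 6 and 7]{ALZ}.

\begin{theorem}\label{tilde}
Let $\lambda\mu\ne0$. Up to isomorphism, the simple Whittaker $\tsl$--modules of type $(\lambda,\mu)$ are exactly the following:
\begin{itemize}
\item[(1)] $V_{\hsl}(\lambda,\mu,\kappa)$ with $d=-L(0)+a$, where $\kappa\ne-2$ and $a\in\C$;
\item[(2)] $\Ind_{\hsl}^{\tsl}V_{\hsl}(\lambda,\mu,-2,c(z))$, where $c(z)$ is arbitrary.
\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{sug}, the formula in (1) defines an action of $\tsl$. The resulting Whittaker module is simple by Theorem \ref{noncrit}.

In (2), put $N=V_{\hsl}(\lambda,\mu,-2,c(z))$. The induced module is $\C[d]\otimes N$, and it is a Whittaker module generated by the image of $1\otimes w$. By Lemma \ref{Tw}(a), the endomorphism $T(1)$ of $N$ is the scalar $\lambda\mu$. Since $T(1)d=(d-1)T(1)$, we get
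$$(T(1)-\lambda\mu)(q(d)\otimes u)=\lambda\mu\,\big(q(d-1)-q(d)\big)\otimes u\qquad(q\in\C[d],\ u\in N).$$
So $T(1)-\lambda\mu$ lowers any positive degree in $d$ by exactly one, and every nonzero submodule meets $1\otimes N$ nontrivially. By Theorem \ref{crit} it contains $1\otimes N$, and hence it is the whole module.

Conversely, let $M$ be a simple $\tsl$--module generated by a Whittaker vector $v$ of type $(\lambda,\mu)$. By Schur's lemma it has a level $\kappa$.

If $\kappa\ne-2$, then $d+L(0)$ commutes with $\tsl$, so it is a scalar $a$. Thus $d$ preserves all $\hsl$--submodules, and $M$ is simple over $\hsl$. By Corollary \ref{class-hat}, it is as in (1).

If $\kappa=-2$, then for each $n\ge0$ the operator $T(-n)T(1)^n$ commutes with $\hsl$ and with $d$, so it is a scalar. Since $T(1)v=\lambda\mu v\ne0$, it follows that $T(-n)v=c_{-n}v$ for some $c_{-n}\in\C$. Therefore $U(\hsl)v$ is a quotient of $V_{\hsl}(\lambda,\mu,-2,c(z))$. So $M$ is a nonzero quotient of a simple module in (2), and is isomorphic to it.
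\end{proof}

\begin{remark}
This completes the proof of Theorem \ref{main}. Parts (i) and (ii) are Theorems \ref{noncrit} and \ref{crit}, and the classification for $\hsl$ is Corollary \ref{class-hat}. Theorem \ref{tilde} gives (i'), (ii') and the classification for $\tsl$.
\end{remark}

\end{document}
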